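\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The Optimal Connectivity of Finite Subset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $n\geq 3$ and $r\geq 1$, the best possible
connectivity bound for the space of subsets with at most $n$ points of
an $r$-connected complex. The answer is governed by digit sums. It
exceeds the bound $n+r-2$, conjectured by Tuffley and proved by
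Mostovoy and Sadykov, unless $n$ is twice a prime power. We deduce it
from a calculation of mod $p$ homology, which is in closed form for all
finite complexes if $p=2$ and for all finite suspensions if $p$ is odd.
\end{abstract}

\maketitle

\section{Statement of Results}\label{intro}

Let $X$ be a connected CW complex, and write $\Sub_nX$ for the space of
its non-empty subsets with at most $n$ elements, topologized as a
quotient of $X^n$. The union of these spaces is contractible, and one
would like to know how fast their connectivity grows.

Tuffley \cite{T3} showed that $\Sub_nX$ is $(n-2)$-connected, and
$(n-1)$-connected if $X$ is simply connected. He conjectured that it is
$(n+r-2)$-connected if $X$ is $r$-connected. Kallel and Sjerve
\cite[Theorem 1.1]{KS} proved that it is $(r+1)$-connected for
$r\geq1$ and $n\geq 3$, which settles the case $n=3$. After further
work on $n\leq 4$ by F\'elix and Tanr\'e \cite{FT} and by Taamallah,
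Mostovoy and Sadykov \cite{MS} proved the whole conjecture. To our
knowledge theirs is still the best general bound. For $r=0$ it is
attained by graphs \cite{T1}. This paper finds the optimal bound for
every $r\geq 1$.

Fix a prime $p$, and let $s_p(m)$ be the sum of the digits of $m$ in
base $p$. Given integers $a\geq 0$ and $m\geq 1$, let $q\geq 1$ be the
largest power of $p$ dividing $m$. We call $(a,m)$ \emph{admissible}
(for $n$ and $p$) if
$$q\mid a\qquad\text{and}\qquad n\leq a+2m\leq n+q .$$
For instance $(0,\lceil n/2\rceil)$ is admissible. For $r\geq 1$ the
\emph{cost} of the pair is
$$\kappa(a,m)=2(a+m)+(r-1)s_p(a)+r\,s_p(m),$$
and we set
$$c_p(n,r)=\min_{(a,m)\ \mathrm{admissible}}\kappa(a,m)-2,\qquad
c(n,r)=\min_p\,c_p(n,r).$$
It is enough to use the primes $p\leq n$ (Remark \ref{finite}). In
\S\ref{connect} we prove

\begin{theorem}\label{main}
Let $n\geq 3$ and $r\geq 1$. If $X$ is $r$-connected, then $\Sub_nX$
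is $c(n,r)$-connected. This is optimal for every $n$ and $r$: if $X$ is
a wedge of $\lceil n/2\rceil$ copies of $S^{r+1}$, then
$\pi_{c(n,r)+1}(\Sub_nX)\neq 0$.
\end{theorem}

The first values are as follows.
$$\begin{array}{c|cccccc}
n&3,4&5,6&7,8&9,10&11,12&13,14\\ \hline
c(n,r)&r+2&r+4&r+6&r+8&\min(r+12,\,2r+10)&r+12
\end{array}$$
In \S\ref{growth} we compare $c(n,r)$ with the earlier bound.

\begin{corollary}\label{compare}
Let $n\geq 3$ and $r\geq 1$, and let $Q$ be the least prime power with
$2Q\geq n$.
\begin{enumerate}
\item[(i)] We have $\min(2Q+r,\,n+2r)-2\leq c(n,r)\leq 2Q+r-2$. In
particular $c(n,r)=2Q+r-2$ whenever $r\geq 2Q-n$.
\item[(ii)] The bound $n+r-2$ is optimal if and only if $n$ is twice a
prime power.
\item[(iii)] We have $c(n,r)\leq n-1+r\log_2(n+1)$. For fixed $r$ and
$L$, the integers $n$ with $c(n,r)\leq n+L$ have density zero.
\end{enumerate}
\end{corollary}

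The method also gives exact answers for individual spaces. Let
$\conn_pY$ be the largest $c\leq\infty$ such that
$\tilde H_i(Y;\bbf_p)=0$ for all $i\leq c$. For $n\geq 3$ the space
$\Sub_nX$ is simply connected \cite[Corollary 2.2]{KS}, so if $X$ is
finite its connectivity is $\min_p\conn_p\Sub_nX$. The next result is
proved in \S\ref{connect} and \S\ref{rzero}.

\begin{theorem}\label{exact}
Let $X$ be a finite connected complex with $r=\conn_pX<\infty$. Put
$b=\dim H_{r+1}(X;\bbf_p)$ and let $n\geq 2$.
\begin{enumerate}
\item[(i)] If $r\geq 1$, then $\conn_p\Sub_nX\geq c_p(n,r)$. Equality
holds if $p=2$, if $r$ is even and $b\geq 2$, or if $r$ is odd and
$b\geq\min(p-1,\lceil n/2\rceil)$.
\item[(ii)] If $p$ is odd, $r\geq 2$ is even and $b=1$, then
$\conn_p\Sub_nX=c_p(n,r)$ if some admissible pair of least cost has
$pq\mid a$. Otherwise $\conn_p\Sub_nX=c_p(n,r)+1$.
\item[(iii)] If $r=0$, then $\conn_p\Sub_nX=n-2$, except that it is
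$n-1$ when $n$ is odd and $b=1$.
\end{enumerate}
\end{theorem}

One case is left without a formula for the exact value, namely $p$ and
$r$ odd and $b<\min(p-1,\lceil n/2\rceil)$. There the value is not a
function of the homology groups of $X$ (Example \ref{cp2}). For
suspensions it can be read off from the following result of
\S\ref{homology}.

\begin{theorem}\label{betti}
Let $X$ be a finite connected complex. The mod $p$ Betti numbers of
$\Sub_nX$ depend only on the ring $H^*(X;\bbf_p)$. They are bounded
above by the coefficients of the explicit series \eqref{series}, which
depends only on the mod $p$ Betti numbers of $X$. Equality holds if
$p=2$, or if all cup products in $\tilde H^*(X;\bbf_p)$ vanish.
\end{theorem}

This gives the mod $p$ homology of $\Sub_nS^d$ for all $n$, $d$ and
$p$. Tuffley \cite{T2} had found the rational homology and the top
integral groups for $d=2$. Recently Mostovoy \cite{M} found the
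rational homology, and the integral homology in the top $d$ degrees,
for general $d$.

The proofs rest on a small chain complex, built in \S\ref{model}. The
closest precedent is work of Randal-Williams \cite{RW}, who, following
ideas of Banerjee, presents compactified configuration spaces as a
derived quotient of symmetric products by the diagonal, and evaluates
this quotient rationally. We deform his relation $\xi^2=0$ to
$\xi^2=t\xi$ so as to reach finite subset spaces, and we evaluate the
result in characteristic $p$ using Cartan's constructions \cite{C}.
The case $p=2$ of Theorem \ref{betti} parallels a theorem of
B\"odigheimer, Cohen and Taylor on configuration spaces \cite{BCT}.


\section{Basic Constructions}\label{basic}

Spaces are compactly generated. The functor $\Sub_n$ preserves homotopy
equivalences, and $|\Sub_nK|\cong\Sub_n|K|$ for a simplicial set $K$
\cite[\S3]{MS}. We therefore take $X=|K|$, with a base vertex $\xi_0$.
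Functors of sets or modules are applied to simplicial objects
degreewise. We write $\Sub_n(X,\xi_0)$ for the subspace of sets
containing $\xi_0$, and $kL$ for the free module on $L$ over a
commutative ring $k$.

For a pointed set $K$, let $R$ be the polynomial ring over $k$ on the
elements $\xi\in K$, modulo the relations $\xi^2=\xi$. The products
over the finite subsets of $K$ form a basis. Hence the image
$R_{\leq n}$ of the polynomials of degree at most $n$ is
$k\oplus k\Sub_nK$. Let $\pi:R\to R/(\xi_0)$ be the projection and put
$F_n=\pi(R_{\leq n})$.

\begin{proposition}\label{split}
For $n\geq 1$ there are natural isomorphisms
$R_{\leq n}\cong F_n\oplus F_{n-1}$ and
$F_n\cong k\Sub_{n+1}(K,\xi_0)$. Consequently, for $i>0$,
$$H_i(\Sub_nX;k)\cong\pi_iF_n\oplus\pi_iF_{n-1}\cong
H_i(\Sub_{n+1}(X,\xi_0);k)\oplus H_i(\Sub_n(X,\xi_0);k).$$
\end{proposition}

\begin{proof}
The substitution $\xi\mapsto 1-\xi$ defines a natural involution $\tau$
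of $R$. It preserves $R_{\leq n}$ and acts by $(-1)^n$ on
$R_{\leq n}/R_{\leq n-1}$. So we have a natural map
$$(\pi,\ \pi-(-1)^n\pi\tau):R_{\leq n}\longrightarrow F_n\oplus F_{n-1}.$$
The first component is onto, with kernel
$\xi_0R_{\leq n-1}=k\Sub_n(K,\xi_0)$. An element of this kernel is
uniquely $\xi_0g$, where $g\in R_{\leq n-1}$ does not involve $\xi_0$,
and $\pi\tau(\xi_0g)=\pi\tau(g)$. Thus $\pi\tau$ maps the kernel
isomorphically onto $F_{n-1}$. Both claims follow.
\end{proof}

\subsection{Symmetric Powers}\label{sym}
From now on $k=\bbf_p$, homology has coefficients in $k$, and $X$ is
finite unless we say otherwise. Put $V=kK/k\xi_0$, so that
$\pi_*V=\tilde H_*(X)$. Let $SV=\bigoplus_wS^wV$ be the symmetric
algebra and put $B=\pi_*SV$. An element of $\pi_iS^wV$ has
\emph{degree} $i$ and \emph{weight} $w$. This group is the reduced
homology of the symmetric smash power $X^{\wedge w}/\mathfrak S_w$.

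Let $k[d]$ be the simplicial vector space whose normalized complex is
$k$ in degree $d$. Call a generator $x$ \emph{exterior} if $p=2$ or
$|x|$ is odd, and \emph{truncated} otherwise. We use the following
classical result.

\begin{theorem}[Cartan \cite{C}; see Milgram \cite{Mi} for the weights]
\label{cartan}
For $d\geq 1$, the bigraded algebra $\pi_*S(k[d])$ is a tensor product
of algebras $k[x]/(x^2)$ for $x$ exterior and $k[x]/(x^p)$ for $x$
truncated, where $x$ runs over a set $G_d$. The set $G_1$ has one
element, of (degree, weight) $=(1,1)$. The set $G_{d+1}$ is obtained by
replacing each $x\in G_d$ of bidegree $(i,w)$ by generators of bidegrees
$$\begin{array}{ll}
(p^j(i+1),\,p^jw),\ j\geq 0,&\text{if $x$ is exterior,}\\[2pt]
(i+1,w)\ \text{ and }\ (p^j(pi+2),\,p^{j+1}w),\ j\geq 0,&
\text{if $x$ is truncated.}
\end{array}$$
\end{theorem}

The recursion expresses the weight preserving isomorphism of algebras
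$\pi_*S(k[d+1])\cong\mathrm{Tor}^{\pi_*S(k[d])}(k,k)$. All weights of
generators are powers of $p$.

\begin{lemma}\label{degrees}
Let $d\geq 2$ and let $w\geq1$ be a power of $p$. The elements of $G_d$
of weight $w$ have degree at least $2w+d-2$, and exactly one has this
degree. If $p$ is odd, $d\geq 3$ and $w>1$, there is also one of degree
$2w+d-1$.
\end{lemma}

\begin{proof}
Put $\nu=i-2w$. The set $G_2$ has one element of each weight $p^j$, and
these have $\nu=0$. A generator with $\nu\geq 0$ gives rise to one of
the same weight with value $\nu+1$. The others it gives rise to have
value $p^j(\nu+1)$ with $j\geq 1$, or $p^j(p\nu+2)$, hence at least
$\nu+2$. This proves the first claim by induction. For odd $p$, the
element of $G_2$ of weight $w/p$ gives an element of $G_3$ of weight
$w$ with $\nu=2$, and the second claim follows too.
\end{proof}

Choose a homogeneous basis $\{v\}$ of $\tilde H_*(X)$. Representing
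maps $k[|v|]\to V$ add up to a homotopy equivalence
$\bigoplus_vk[|v|]\to V$. Functors applied degreewise preserve
simplicial homotopies \cite{D}, so $B=\bigotimes_v\pi_*S(k[|v|])$. Let
$G$ be the resulting set of generators of $B$. Those coming from the
factor indexed by $v$ are said to \emph{lie over} $v$. The one of
weight $1$ is $v$ itself.

We write $\cN$ for normalized chains, with the shuffle product.

\begin{lemma}\label{free}
Let $E$ be a simplicial commutative $k$-algebra. Any choice of cycles
$z_x\in\cN E$ of degree $|x|$, for $x\in G$, extends to a map of
differential graded algebras $B\to\cN E$, where $B$ has zero
differential.
\end{lemma}

\begin{proof}
The shuffle product is graded commutative, and elements of odd degree
have square zero. Elements of positive even degree have divided powers
\cite[Expos\'e 7]{C}, so their $p$-th powers vanish. Thus the $z_x$
satisfy the defining relations of $B$.
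\end{proof}


\section{A Small Chain Complex}\label{model}

Let $t$ be a variable of degree $0$ and weight $1$. Let
$\delta:V\to S^2V$ be the linear map with $\delta(\xi)=\xi^2$ for
$\xi\in K$. Define a map of simplicial algebras
$$f:SV\longrightarrow SV[t],\qquad f(\xi)=\xi^2-t\xi .$$
It doubles weights, and induces $f_*:B\to B[t]$.

\begin{lemma}\label{fstar}
Let $x\in G$ have weight $w$ and lie over $v$.
\begin{enumerate}
\item[(a)] $f_*(x)-(-t)^wx$ is a sum of terms $t^{2w-w'}\beta$ with
$\beta\in B$ of weight $w'>w$.
\item[(b)] If $p=2$, or if the reduced coproduct of $v$ is zero, then
$f_*(x)=(-t)^wx$.
\item[(c)] Up to isomorphism, $f_*$ depends only on the ring $H^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds already on $S^wV$, since $f=\delta-t$ on $V$.

The map $\delta$ is the reduced diagonal $V\to V\otimes V$ followed by
multiplication. So if $v$ has reduced coproduct $\sum v'\otimes v''$,
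then $\delta_*v=\sum v'v''$ in $B$. For $p=2$ this sum vanishes,
because the coproduct is symmetric and the generators have square zero.
Under either hypothesis of (b), the restriction of $f$ to $k[|v|]$ is
therefore homotopic to $-t$ times the chosen map $k[|v|]\to V$. Applying
$S^w$ gives (b).

Finally, $f_*$ is determined by the homotopy class of the linear map
$\delta-t:V\to S^2V\oplus tV$. Over a field this class is determined by
the induced map on homotopy groups, hence by the coproduct. This proves
(c).
\end{proof}

For $x\in G$ of weight $w$, introduce a letter $\sigma_x$ of degree
$|x|+1$ and weight $2w$. If $x$ is truncated, introduce also a letter
$\varphi_x$ of degree $p|x|+2$ and weight $2pw$. The factor of $B$
generated by $x$ has the usual periodic resolution of $k$. We name its
basis elements by monomials, with $j\geq 0$:
\begin{equation}\label{resolution}
\begin{array}{ll}
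\partial\sigma_x^{j+1}=x\,\sigma_x^j&(x\text{ exterior}),\\[2pt]
\partial(\sigma_x\varphi_x^j)=x\,\varphi_x^j,\quad
\partial\varphi_x^{j+1}=x^{p-1}\sigma_x\varphi_x^j&(x\text{ truncated}).
\end{array}
\end{equation}
These monomials are only names, and we never multiply two of them with
the same index $x$. Let $T$ be the tensor product of these resolutions.
It is a free resolution of $k$ over $B$. Put
$$C=B[t]\otimes_BT,\qquad\text{where $B$ acts on $B[t]$ through $f_*$.}$$
Thus $C$ is a free $k[t]$-module on monomials in the letters
$x,\sigma_x,\varphi_x$. Its differential $\partial$ is $B[t]$-linear and
is obtained by replacing $x$ with $f_*(x)$ in the coefficients of
\eqref{resolution}. It preserves weights. Let $C_n$ be the part of
weight $n$, a finite dimensional complex.

\begin{theorem}\label{tor}
$\pi_*F_n\cong H_*(C_n)$. Hence, for $i>0$,
$$H_i(\Sub_nX)\cong H_i(C_n)\oplus H_i(C_{n-1}).$$
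\end{theorem}

\begin{proof}
Put $P=SV$ and $P'=SV[t]$, and view $P'$ as a $P$-module through $f$.
We double the weights in the source of $f$, so that all maps below
preserve weights. In each simplicial degree $P'$ is free over $P$, on
the products of a power of $t$ with a square-free monomial. The algebra
$P'\otimes_Pk$ is generated over $k[t]$ by the $\xi\neq\xi_0$, with
relations $\xi^2=t\xi$. Setting $t=1$ identifies its part of weight $n$
with $F_n$. By freeness, the bar construction on $(P',P,k)$ resolves
$P'\otimes_Pk$ in each simplicial degree. The Eilenberg--Zilber theorem
then gives
$$\cN(P'\otimes_Pk)\simeq\cN P'\otimes^{\mathbb L}_{\cN P}k .$$

Choose cycles representing the elements of $G$. By Lemma \ref{free}
they give a quasi-isomorphism of algebras $\rho:B\to\cN P$. Consider
the two algebra maps
$$\phi_0=\cN f\circ\rho,\qquad \phi_1=\rho[t]\circ f_*
\qquad\text{from $B$ to $\cN P'$.}$$
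The derived tensor product above is $\cN P'\otimes_B^{\mathbb L}k$ for
the module structure $\phi_0$. For the module structure $\phi_1$, the
map $\rho[t]:B[t]\to\cN P'$ is a quasi-isomorphism of $B$-modules, so
$\cN P'\otimes_B^{\mathbb L}k\simeq C$. It remains to compare the two
module structures.

Let $E=(P')^{\Delta^1}$ be the path algebra, formed weight by weight.
The two evaluations $\epsilon_0,\epsilon_1:\cN E\to\cN P'$ are
quasi-isomorphisms of algebras. The pair $(\epsilon_0,\epsilon_1)$ is
onto in positive degrees, because it comes from a Kan fibration. For
$x\in G$ the cycles $\phi_0x$ and $\phi_1x$ both represent $f_*x$, so
$\phi_1x-\phi_0x=\partial h$ for some $h$. Lift $(0,h)$ to
$\tilde h\in\cN E$. The constant path at $\phi_0x$ plus
$\partial\tilde h$ is a cycle lifting $(\phi_0x,\phi_1x)$. By Lemma
\ref{free} these cycles define an algebra map $\Phi:B\to\cN E$ with
$\epsilon_i\Phi=\phi_i$. So $\epsilon_0$ and $\epsilon_1$ connect the
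two module structures by quasi-isomorphisms. The last assertion follows
from Proposition \ref{split}.
\end{proof}

Let $\partial_0$ be the differential on $C$ obtained by using
$(-t)^{\wt x}x$ in place of $f_*(x)$. If $\wt x=w$, give $x$ and
$\sigma_x$ \emph{size} $w$, give $\varphi_x$ size $pw$, and give $t$
size $0$. Size is additive on monomials. The differential $\partial_0$
preserves it, and $\partial-\partial_0$ raises it by Lemma
\ref{fstar}(a). Filtering by size gives a finite spectral sequence
\begin{equation}\label{ss}
H_*(C_n,\partial_0)\Longrightarrow H_*(C_n,\partial).
\end{equation}


\section{Homology Calculations}\label{homology}

A \emph{block of length} $\ell\geq 1$ is a complex
$k[t]z\oplus k[t]z'$ with $\partial_0z=\pm t^\ell z'$. Its \emph{ends}
are the \emph{top} $z$ and the \emph{bottom} $z'$. Its homology lies in
degree $|z|-1$ and has dimension one in each of the weights
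$\wt z-\ell,\ldots,\wt z-1$.

The complex $(C,\partial_0)$ is the tensor product over $k[t]$ of
complexes $C(x)$, one for each $x\in G$. By \eqref{resolution}, $C(x)$
is the direct sum of $k[t]\cdot 1$ and the following blocks, where
$w=\wt x$, $j\geq 0$ and $0\leq i\leq p-2$:
\begin{equation}\label{blocks}
\begin{array}{l|ccc}
&\text{top}&\text{bottom}&\text{length}\\ \hline
x\text{ exterior}&\sigma_x^{j+1}&x\sigma_x^j&w\\[2pt]
x\text{ truncated}&x^i\sigma_x\varphi_x^j&x^{i+1}\varphi_x^j&w\\[2pt]
x\text{ truncated}&\varphi_x^{j+1}&x^{p-1}\sigma_x\varphi_x^j&(p-1)w
\end{array}
\end{equation}

\begin{lemma}\label{tensor}
Take blocks of $C(x_1),\ldots,C(x_s)$ for distinct $x_1,\dots,x_s$,
numbered so that the first has the least length $\ell$. Their tensor
product is a direct sum of blocks of length $\ell$. The tops are the
monomials $z_1z_2\cdots z_s$, where $z_1$ is the top of the first block
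and $z_i$ is either end of the $i$-th block for $i>1$.
\end{lemma}

\begin{proof}
Let $(z,z')$ and $(g,g')$ be blocks of lengths $\ell\leq\ell'$. Then
$\partial_0(zg')=\pm t^\ell z'g'$ and
$\partial_0(zg)=\pm t^\ell(z'g\pm t^{\ell'-\ell}zg')$. This splits
their tensor product into two blocks of length $\ell$. Now use
induction on $s$.
\end{proof}

So $(C,\partial_0)$ is the direct sum of $k[t]$ and blocks. We call a
monomial $z=z_1\cdots z_s$ as in Lemma \ref{tensor} an \emph{$n$-top}
if $n\leq\wt z\leq n+\ell$. For $i>0$ it follows that
\begin{equation}\label{criterion}
H_i(C_{n-1},\partial_0)\oplus H_i(C_n,\partial_0)\neq 0
\iff\text{there is an $n$-top of degree $i+1$.}
\end{equation}

To count blocks, write $[z]=y^{|z|}u^{\wt z}$. For $\ell\geq 1$ put
$P_\ell=\prod_{x\in G}P_{x,\ell}$, where, with $w=\wt x$,
$$P_{x,\ell}=\begin{cases}
\dfrac{1+[x]}{1-[\sigma_x]}&x\text{ exterior},\ \ell\leq w,\\[10pt]
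\dfrac{(1-[x]^p)(1+[\sigma_x])}{(1-[x])(1-[\varphi_x])}
&x\text{ truncated},\ \ell\leq w,\\[10pt]
\dfrac{1+[x]^{p-1}[\sigma_x]}{1-[\varphi_x]}
&x\text{ truncated},\ w<\ell\leq (p-1)w,\\[8pt]
1&\text{otherwise.}
\end{cases}$$
The series of Theorem \ref{betti}, to be compared with
$\sum_{n,i\geq 1}\dim H_i(\Sub_nX)\,y^iu^n$, is
\begin{equation}\label{series}
\frac{1+u}{1-u}\ \sum_{\ell\geq 1}\ \frac{1-u^\ell}{1+yu^\ell}\,
\bigl(P_\ell-P_{\ell+1}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{betti}]
The first statement follows from Theorem \ref{tor} and Lemma
\ref{fstar}(c). By \eqref{blocks}, $P_{x,\ell}$ counts the monomial $1$
and the ends of the blocks of $C(x)$ of length at least $\ell$. By
Lemma \ref{tensor}, $P_\ell-P_{\ell+1}$ counts the ends of the blocks
of $(C,\partial_0)$ of length exactly $\ell$. Dividing by $1+yu^\ell$
counts their bottoms, and multiplying by $(1-u^\ell)/(1-u)$ then counts
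their homology. The factor $1+u$ accounts for the two summands in
Theorem \ref{tor}. The inequality now follows from \eqref{ss}. In the
two cases where equality is claimed, $\partial=\partial_0$ by Lemma
\ref{fstar}(b).
\end{proof}

\begin{example}
For $X=S^2$ the generators have bidegrees $(2p^j,p^j)$. The reduced
Poincar\'e polynomial of $\Sub_4S^2$ is $y^4+y^5+y^6+y^8$ for $p=2$ and
$2y^6+y^7+y^8$ for $p=3$. This agrees with Tuffley's groups $H_8=\bbz$,
$H_7=0$ and $H_6=\bbz\oplus\bbz/3$ \cite{T2}.
\end{example}

\begin{example}\label{cp2}
Let $p>n\geq 4$, and let $X$ be $S^2\vee S^4$ or $\mathbb CP^2$, with
homology classes $v$ and $v'$ in degrees $2$ and $4$. In weights
$N\leq n$ the only letters are $v,v',\sigma_v,\sigma_{v'}$. By Lemma
\ref{tensor}, the first homology of $(C_N,\partial_0)$ in positive
degree is spanned by $v^N$, in degree $2N$. Hence
$\conn_p\Sub_n(S^2\vee S^4)=2n-3$. For $\mathbb CP^2$ we have
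$\partial\sigma_v=-tv$ and $\partial\sigma_{v'}=v^2-tv'$, so for
$N\geq 3$
$$\partial\bigl(v^{N-2}\sigma_{v'}-v^{N-3}v'\sigma_v\bigr)=v^N .$$
By \eqref{ss}, $\conn_p\Sub_n\mathbb CP^2\geq 2n-2$.
\end{example}


\section{Connectivity}\label{connect}

Throughout this section $n\geq 2$ and $r\geq 1$, and we abbreviate
$c_p=c_p(n,r)$. By \eqref{criterion} we must find the least degree of an
$n$-top. We first recast the definition of $c_p$.

\subsection{A Minimization Problem}
A \emph{coin} has a \emph{size} $w\geq 1$, which is a power of $p$, and
is of one of two kinds. A \emph{single} has weight $w$ and cost
$2w+r-1$. A \emph{double} has weight $2w$ and cost $2w+r$. A finite
list of coins is \emph{admissible} if it contains a double of the
smallest size $q$ occurring in it, and if its total weight $W$
satisfies $n\leq W\leq n+q$.

Read the digits of $a$ as numbers of singles, and those of $m$ as
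numbers of doubles. This identifies admissible pairs with the
admissible lists having at most $p-1$ coins of each kind and size. The
identification preserves costs.

\begin{lemma}\label{coins}
The least cost of an admissible list is $c_p+2$. It is attained by a
list with at most one single and at most
$\min(p-1,\lceil n/2\rceil)$ doubles of each size, and with no singles
if $p=2$.
\end{lemma}

\begin{proof}
Among the admissible lists of least cost, take one with the fewest
coins. It has at most one single of each size $w$, since replacing two
by a double preserves admissibility and saves $2w+r-2>0$.

Suppose it has $p$ doubles of size $w$. Merging them into a double of
size $pw$ saves $(p-1)r$. This preserves admissibility unless $w=q$ and
the coins of size $q$ are exactly these $p$ doubles and one single. In
that case merge the doubles and also delete the single, which saves
$2q+pr-1$ in all. The new list has weight $n-h$ with $0\leq h\leq q$,
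and its smallest size $pq$ is that of a double. If $h=0$ it is
admissible, a contradiction.

If $h>0$, let $q'$ be the largest power of $p$ with $q'\leq h$, and put
$j=\lfloor h/q'\rfloor+1$, so that $2\leq j\leq p$. Add
$\lfloor j/2\rfloor$ doubles of size $q'$, and also a single of size
$q'$ if $j$ is odd. The resulting list is admissible. We have added
$\lceil j/2\rceil\leq p-1$ coins. Their sizes sum to at most $q$,
because $j=2$ if $q'=q$. So they cost at most
$2q+(p-1)r\leq 2q+pr-1$. The list is no more expensive than the
original one and has fewer coins, again a contradiction.

Thus our list comes from an admissible pair, and its cost is $c_p+2$.
If it has $j\geq 1$ doubles of size $w$, then $(2j-1)w\leq W-q\leq n$,
so $j\leq\lceil n/2\rceil$.

Finally let $p=2$. A single of size $w>q$ could be replaced by a
cheaper double of size $w/2$. A single of size $q$, together with the
unique double of size $q$, could be replaced by a double of size $2q$.
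This preserves admissibility, saves $r-1\geq 0$ and uses fewer coins.
So there are no singles.
\end{proof}

\begin{remark}\label{finite}
All coins in an admissible list have size at most $n$. If $p>n$ they
all have size $1$, and the list is admissible for the prime $2$ as
well. Hence $c_p\geq c_2$ for $p>n$.
\end{remark}

\subsection{The Lower Bound}
Assume that $\conn_pX\geq r$. Define the \emph{surplus} of a generator
$x$ of weight $w$ by
$$e(x)=|x|-(2w+r-1).$$
If $x$ lies over $v$, then $e(x)\geq|v|-r-1\geq 0$ by Lemma
\ref{degrees}. For a monomial $z$, let $e(z)$ be the largest surplus of
a generator involved in $z$.

To the letters $x$, $\sigma_x$ and $\varphi_x$ we attach, respectively,
a single of size $w$, a double of size $w$ and a double of size $pw$.
Each letter has the same weight as its coin. Its degree exceeds the
cost of its coin by at least $e(x)$. This is clear for $x$ and
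$\sigma_x$, and $|\varphi_x|=2pw+p(r-1)+2+p\,e(x)$.

\begin{proposition}\label{lower}
Every $n$-top $z$ has $|z|\geq c_p+2+e(z)$.
\end{proposition}

\begin{proof}
Write $z=z_1\cdots z_s$ as in Lemma \ref{tensor}, and put $w=\wt x_1$.
All blocks of $C(x_i)$ have length less than $p\wt x_i$, and
$\ell\geq w$. So every $x_i$ has weight at least $w$.

If $\ell=w$, then $z_1$ contains the letter $\sigma_{x_1}$. The coins
attached to the letters of $z$, counted with multiplicity, then form an
admissible list, and Lemma \ref{coins} applies.

Otherwise $p$ is odd, $\ell=(p-1)w$ and $z_1$ is a power of
$\varphi_{x_1}$. Every factor $z_i$ with $\wt x_i=w$ then belongs to
the last row of \eqref{blocks}. Put $q=pw$. We can write
$$z=\varphi_{x_1}\psi_1\cdots\psi_g\,z'',$$
where $g\geq 0$, each $\psi_i$ has the form $x^{p-1}\sigma_x$ with
$\wt x=w$, and all letters of $z''$ have size at least $q$. Each
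$\psi_i$ has weight $q+w$ and degree
$$p|x|+1=2q+p(r-1)+1+p\,e(x)\geq 2q+r+e(x).$$
Put $h=n-\wt z''$. The condition $\wt z-\ell\leq n\leq\wt z$ reads
$$(g+1)(q+w)\leq h\leq 2q+g(q+w).$$
So $j=\lceil h/q\rceil$ satisfies $g+2\leq j\leq 2g+2$. To the coins of
$z''$ add $j-g-1\geq 1$ doubles and $2g+2-j\geq 0$ singles, all of size
$q$. The added coins have total weight $jq$, so the list is admissible.
There are $g+1$ of them, each costing at most $2q+r$. Comparing them
with the $g+1$ factors $\varphi_{x_1},\psi_1,\ldots,\psi_g$, we see
that the list costs at most $|z|-e(z)$. Lemma \ref{coins} applies
again.
\end{proof}

Together with \eqref{criterion}, \eqref{ss} and Theorem \ref{tor}, this
shows that
\begin{equation}\label{bound}
\conn_pX\geq r\ \Longrightarrow\ \conn_p\Sub_nX\geq c_p(n,r).
\end{equation}
It also shows that cup products have no effect just above this range.

\begin{corollary}\label{range}
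For $N\in\{n-1,n\}$ and $i\leq c_p+r$ we have
$H_i(C_N,\partial)\cong H_i(C_N,\partial_0)$.
\end{corollary}

\begin{proof}
Let $C'\subset C$ be the $k[t]$-span of the monomials involving only
generators that lie over classes of degree at most $2r+1$. These
classes have zero reduced coproduct. By Lemma \ref{fstar}(b), $C'$ is a
subcomplex on which $\partial=\partial_0$. The quotient
$(C/C',\partial_0)$ is a sum of blocks whose tops have $e(z)\geq r+1$.
By Proposition \ref{lower}, $C_N/C'_N$ has no $\partial_0$-homology in
degrees $\leq c_p+r+1$. Filtering by size, it has no
$\partial$-homology there either. So both groups in the statement are
isomorphic to $H_i(C'_N)$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{exact}, parts (i) and (ii)]
The inequality in (i) is \eqref{bound}. For equality it suffices, by
Corollary \ref{range} and \eqref{criterion}, to find an $n$-top of
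degree $c_p+2$.

Take a list as in Lemma \ref{coins}, with $a_w$ singles and $m_w$
doubles of size $w$, and with smallest size $q$. By Lemma \ref{degrees}
there are exactly $b$ generators $x_1,\ldots,x_b$ of weight $w$ and
surplus $0$. They have degree $2w+r-1$, so they are truncated precisely
when $p$ and $r$ are both odd. In the three cases of (i), put
$$z_w=\begin{cases}
\sigma_{x_1}^{m_w}&p=2,\\[2pt]
\sigma_{x_1}^{m_w}\,x_2^{a_w}&p\text{ odd},\ r\text{ even},\\[2pt]
x_1^{a_w}\sigma_{x_1}\sigma_{x_2}\cdots\sigma_{x_{m_w}}&
p\text{ odd},\ r\text{ odd}.
\end{cases}$$
The hypotheses on $b$ provide enough generators. By \eqref{blocks},
each non-trivial factor of $z_w$ belonging to one generator is an end
of a block of length $w$. For $w=q$ the factor belonging to $x_1$ is a
top. So $\prod_wz_w$ is an $n$-top, and its degree is the cost $c_p+2$
of the list.

In (ii) there is a unique generator $x_w$ of weight $w$ and surplus
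$0$, and it is exterior. Suppose an admissible pair of least cost has
$pq\mid a$. Its list has $a_q=0$, and $a_w\leq 1$ by the first step in
the proof of Lemma \ref{coins}. Then
\begin{equation}\label{oddtop}
z=\prod_wx_w^{a_w}\sigma_{x_w}^{m_w}
\end{equation}
is an $n$-top of degree $c_p+2$.

Conversely, an $n$-top of degree $c_p+2$ has surplus $0$ by Proposition
\ref{lower}. So it has the form \eqref{oddtop}, with $a_q=0$ for the
smallest weight $q$ involved. Its coins form an admissible list of
least cost. Each $m_w$ is less than $p$, since otherwise merging $p$
doubles would give a cheaper admissible list. So the list comes from a
pair with $pq\mid a$.

Suppose finally that there is no such pair, so that
$\conn_p\Sub_nX>c_p$. The list of Lemma \ref{coins} then has $a_q=1$.
If $q>1$, replace the letter $x_q$ in \eqref{oddtop} by a generator of
weight $q$ and surplus $1$, which exists by Lemma \ref{degrees}. If
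$q=1$, the list has weight $n$, since otherwise its single of size $1$
could be deleted. In this case replace the letter $x_1$ by one more
$\sigma_{x_1}$. Either way we get an $n$-top of degree $c_p+3$. Since
$r\geq 2$, Corollary \ref{range} gives $H_{c_p+2}(\Sub_nX)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be any $r$-connected complex, not necessarily finite. Up to
homotopy $X=|K|$, where the $r$-skeleton of $K$ is a point. Every
finite pointed simplicial subset $K'\subset K$ is then $r$-connected.
By \eqref{bound}, the finite complex $\Sub_nK'$ has no reduced mod $p$
homology in degrees $\leq c(n,r)$, for any $p$. So it has no reduced
integral homology in these degrees. The same holds for $\Sub_nK$, which
is the filtered union of the $\Sub_nK'$. As $n\geq 3$, the space
$\Sub_nX$ is simply connected, and the Hurewicz theorem gives the bound.

Now let $X$ be a wedge of $\lceil n/2\rceil\geq 2$ spheres of dimension
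$r+1$, and choose $p$ with $c_p(n,r)=c(n,r)$. By Theorem
\ref{exact}(i), $H_{c(n,r)+1}(\Sub_nX;\bbf_p)\neq 0$. Hence $\Sub_nX$
is not $(c(n,r)+1)$-connected.
\end{proof}


\section{The Case of Non-Trivial First Homology}\label{rzero}

\begin{proof}[Proof of Theorem \ref{exact}, part (iii)]
By Lemma \ref{degrees}, every letter has degree at least its weight.
Equality holds only for the letters $v$ and $\sigma_v$ with $|v|=1$. A
block contributing to the homology in weight $N$ has a top of weight at
least $N+1$. So by \eqref{ss},
$$H_i(C_N)=0\qquad\text{for }0<i<N.$$
Thus $\conn_p\Sub_nX\geq n-2$ and
$H_{n-1}(\Sub_nX)\cong H_{n-1}(C_{n-1})$. Moreover the union
$C_\infty=C/(t-1)$ of the complexes $C_N$ under multiplication by $t$
has no homology in positive degrees. Therefore
$$H_{n-1}(C_{n-1})\cong H_n(D),\qquad D=C_\infty/C_{n-1}.$$
The complex $D$ has as a basis the monomials of weight at least $n$,
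and so it vanishes below degree $n$.

Consider the monomials that involve a generator of degree $\geq 2$, or
whose part in $B$ has degree $\geq 2$. They span a subcomplex of $D$.
Let $\bar D$ be the quotient. Then $H_n(D)\to H_n(\bar D)$ is onto. A
basis of $\bar D$ consists of the monomials $M$ and $vM$ of weight at
least $n$, where $|v|=1$ and $M$ is a monomial in the letters
$\sigma_{v'}$ with $|v'|=1$. We have $\partial(vM)=0$ and
$\partial M=-\sum v\,(M/\sigma_v)$, the sum being over the distinct
$\sigma_v$ occurring in $M$.

If $n$ is even, $\sigma_v^{n/2}$ is non-zero in $H_n(\bar D)$. Let
$n=2j+1$, so that $j\geq 1$. If $b\geq 2$, take basis elements
$v\neq v'$ of degree $1$. The monomial $v'\sigma_v^j$ occurs in the
boundary of just one basis element, namely
$$\partial(\sigma_{v'}\sigma_v^j)
=-v'\sigma_v^j-v\sigma_{v'}\sigma_v^{j-1},$$
and the same is true of the second monomial on the right. So
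$v'\sigma_v^j$ is not a boundary. In both cases
$\conn_p\Sub_nX=n-2$.

If $n=2j+1$ and $b=1$, then $D$ is spanned in degree $n$ by
$v\sigma_v^j=-\partial\sigma_v^{j+1}$, so $H_{n-1}(\Sub_nX)=0$. The even
case, applied to $n+1$, gives $H_n(C_n)\neq 0$. Hence
$H_n(\Sub_nX)\neq 0$.
\end{proof}


\section{The Growth of the Optimal Bound}\label{growth}

\begin{proof}[Proof of Corollary \ref{compare}]
The cost of a coin exceeds its weight by at least $r$. So an admissible
list of two or more coins costs at least $n+2r$. An admissible list of
one coin is a double of size $q$ with $q\leq n\leq 2q$, and costs
$2q+r$. The least such $q$, over all primes, is $Q$; note that
$Q\leq n$ because $[n/2,n]$ contains a power of $2$. This proves (i),
and (ii) follows.

The pair $(0,\lceil n/2\rceil)$ for $p=2$ gives the upper bound in
(iii). Suppose that $c(n,r)+2\leq n+L$ with $L\geq 1$, and let
$(p,a,m)$ attain the minimum. Since
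$\kappa(a,m)\geq (a+2m)+a+s_p(m)$, we get $|2m-n|\leq L$ and
$s_p(m)\leq L$. It is therefore enough to show that only $o(N)$
integers $m\leq N$ have $s_p(m)\leq L$ for some prime $p$. The primes
$p>N$ contribute at most $L$ such integers in all. Each prime with
$\sqrt N<p\leq N$ contributes at most $(L+1)^2$, since $m$ then has at
most two digits. Each prime $p\leq\sqrt N$ contributes at most
$(2+\log_2N)^L$. The total is $O(N/\log N)$.
\end{proof}

\begin{example}
Corollary \ref{compare}(i) gives all entries of the table in
\S\ref{intro} except those for $n=11,12$. There the best list of one
coin costs $14+r$, and the pair $(0,6)$ for $p=5$ costs $12+2r$. A list
of two or more coins costing less than $12+2r$ would consist of a
single of size $1$ and a double of size $5$, and this list is not
admissible. So $c(n,r)=\min(r+12,2r+10)$ for $n=11,12$.
\end{example}


\end{document}
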